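\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P^2}
\newcommand{\pl}{\mathbb P^1}
\newcommand{\dc}{\mathbb C}
\newcommand{\dz}{\mathbb Z}
\newcommand{\dq}{\mathbb Q}
\newcommand{\dt}{\mathbb T}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\dih}{\mathrm D}
\newcommand{\aq}{\mathfrak A_4}
\newcommand{\ac}{\mathfrak A_5}
\newcommand{\st}{\mathfrak S_3}
\newcommand{\sq}{\mathfrak S_4}
\newcommand{\scinq}{\mathfrak S_5}

\title{$G$-solid rational surfaces and short orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

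\begin{document}
\begin{abstract}
We give a short proof of Pinardin's classification of $G$-solid del Pezzo surfaces over the complex numbers, by following orbits of length at most two.
\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a smooth complex projective rational surface $S$, and write $\rho^G(S)$ for the rank of $\pic(S)^G$. The equivariant Minimal Model Program has two kinds of outputs:
\begin{itemize}
\item \textit{$G$-del Pezzo surfaces}, for which $-K_S$ is ample and $\rho^G(S)=1$,
\item \textit{$G$-conic bundles}, which have $\rho^G(S)=2$ and carry a $G$-morphism onto $\pl$ whose general fibre is $\pl$.
\end{itemize}
A surface with no $G$-birational model of the second kind is called \textit{$G$-solid}. These surfaces were classified by Pinardin in \cite{Pin}, and this note gives a short proof of his theorem.

On $\pl\times\pl$, we denote an automorphism by the image of the point with affine coordinates $(x,y)$. Put
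$$r=(1/y,x),\qquad s=(y,x),\qquad t=(-x,-y),$$
and let $G_4=\langle r\rangle$ and $G_{16}=\langle r,s,t\rangle$. The torus $\dt=\{(ax,by):a,b\in\dc^*\}$ has normalizer $N(\dt)=\dt\rtimes\langle r,s\rangle$. The dihedral group of order $2n$ is denoted by $\dih_n$.

\begin{maintheorem}[\cite{Pin}]
A $G$-del Pezzo surface $S$ of degree $d=K_S^2$ is $G$-solid exactly in the following cases.
\begin{itemize}
\item $d\le3$.
\item $d=4$, and $G$ has no fixed point in general position, that is, outside the $(-1)$-curves.
\item $d=5$, and $G\not\cong\dz_5,\dih_5$.
\item $d=6$, and $G\not\cong\dz_6,\st,\dih_6$.
\item $S\cong\pl\times\pl$, and either
\begin{itemize}
\item $G$ contains a copy of $\aq$,
\item or, up to conjugation in $\aut(S)$, we have $G_4\subset G\subset N(\dt)$ and $G\not\subset G_{16}$.
\end{itemize}
\item $S\cong\pp$, the group $G$ has no fixed point, and $G\not\cong\aq,\sq$.
\end{itemize}
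\end{maintheorem}

The inclusion $G\subset N(\dt)$ is assumed in the corresponding proofs of \cite{Pin}, but is not repeated in the statement there. It cannot be omitted, as Remark \ref{rem:torus} shows.

The proof in \cite{Pin} rests on Iskovskikh's factorization theorem and classification of Sarkisov links \cite{Isk,DI}. It quotes Segre and Manin \cite{Seg,Man} for $d\le3$, Cheltsov \cite{Che1,Che2} and Wolter \cite{Wol} for $d=5$, and Sakovics \cite{Sak} for the plane, and it enumerates the small groups acting in degrees $6$ and $8$. The work of Yasinsky \cite{Yas} and of Cheltsov, Tschinkel, and Zhang \cite{CTZ} on $G$-rigidity also combines the classification of links with a study of the groups in each degree. We use none of these results. Instead, we prove the following criterion.

\begin{theorem}\label{thm:criterion}
A $G$-del Pezzo surface of degree $d$ fails to be $G$-solid if and only if one of the following holds.
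\begin{enumerate}[\upshape(a)]
\item $d\ge4$, and $G$ fixes a point.
\item $d=8$, and $G$ has an orbit of length $2$.
\item $d=9$, and $G$ is isomorphic to $\aq$ or $\sq$.
\end{enumerate}
\end{theorem}

The necessity of these conditions is proved in Section \ref{sec:orbits} by a single induction, for all degrees at once. The point is that an orbit shorter than the centre of a link is disjoint from that centre, and so passes through the link. Hence we never have to identify the action on the other side. Only the degrees and the lengths of the centres matter, and they are read from one determinant. The later sections construct the conic bundles and translate (a) and (b) into conditions on $G$. Together with Proposition \ref{prop:orbits}, their concluding theorems give Theorem \ref{thm:criterion} and the Main Theorem.

Several ingredients are borrowed. Lemma \ref{lem:link} is the usual Noether--Fano step of the Sarkisov program \cite{Cor,Isk}. The numerical list in Lemma \ref{lem:table} is Iskovskikh's; see \cite{LS,BFSZ} for other treatments. We include proofs of both. Actions with a fixed point were studied by Dolgachev and Duncan \cite{DD}, and the restrictions that such a point puts on $G$ in degrees $5$ and $6$ are obtained as in \cite{Pin,Yas}. Orbits of length at most two on the quadric appear in the rigidity criterion \cite[Theorem 1.1]{CTZ}. The invariant square and the normal form $r$ in Section \ref{sec:8} come from \cite{Pin}.

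\section{Formalism and existing results}

\subsection{Existing results}

Besides the basic geometry of del Pezzo surfaces \cite[Chapter 8]{Dol}, we use three standard facts.
\begin{enumerate}[(F1)]
\item (Equivariant Mori theory, \cite[Section 3]{DI}, \cite[Example 2.18]{KM}.) A del Pezzo surface with $\rho^G=2$ has two $G$-extremal contractions, and no curve is contracted by both. Each is either a $G$-conic bundle or the blow-up of one orbit on a $G$-del Pezzo surface. A smooth projective surface with a $G$-morphism onto $\pl$ whose general fibre is $\pl$ is $G$-birational to a $G$-conic bundle.
\item (Klein.) A finite subgroup of $\pgl_2(\dc)$ is cyclic, dihedral, $\aq$, $\sq$, or $\ac$. In the first two cases it preserves a pair of points of $\pl$. In the last three, all its orbits on $\pl$ have even length.
\item (Complete reducibility.) If $G$ fixes a point of $S$, it acts faithfully on the tangent space there. A finite group acting on $\pp$ fixes a point if and only if it preserves a line.
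\end{enumerate}

From now on, $S$ is a $G$-del Pezzo surface of degree $d$, and $H$ is the ample generator of $\pic(S)^G$. The blow-ups of $\pp$ in one or two points do not occur, as they contain a $(-1)$-curve preserved by all automorphisms. If $d\le6$, then $K_S$ is primitive, because $S$ contains a $(-1)$-curve. This leaves three possibilities:
\begin{itemize}
\item $S\cong\pp$, with $-K_S=3H$ and $H^2=1$,
\item $S\cong\pl\times\pl$, a quadric in $\mathbb P^3$, with $-K_S=2H$ and $H^2=2$,
\item $d\le6$, with $-K_S=H$ and $H^2=d$.
\end{itemize}

\subsection{Invariant pencils}

By a \textit{rational pencil} we mean a $G$-invariant pencil $\mathcal M$ whose general member is an irreducible rational curve. Its \textit{degree} is the number $n\in\frac16\dz_{>0}$ such that $\mathcal M\sim_\dq-nK_S$. If $S$ is not $G$-solid, the fibres of a $G$-conic bundle $G$-birational to $S$ give a rational pencil on $S$. The next lemma goes in the other direction.

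\begin{lemma}\label{lem:pencil}
Let $\mathcal L$ be a $G$-invariant linear system of positive dimension on $S$, whose members have only rational components. If $\mathcal L$ is a pencil, or if $G$ acts on $\mathcal L$ through a cyclic or dihedral group, then $S$ is not $G$-solid.
\end{lemma}
\begin{proof}
Write $\mathcal L=\mathbb P(V)$. In the second case, the image of $G$ in $\pgl(V)$ has a cyclic subgroup of index at most $2$. Its preimage in $\mathrm{SL}(V)$ is thus a finite group with an abelian subgroup of index at most $2$. The irreducible summands of $V$ then have dimension at most $2$, so $\mathcal L$ contains an invariant pencil.

Given such a pencil, remove its fixed part, resolve its base points equivariantly, and take the Stein factorization. We get a $G$-morphism with general fibre $\pl$ onto a curve, and this curve is $\pl$ since $S$ is rational. Now apply (F1).
\end{proof}

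\subsection{The link attached to a pencil}

\begin{lemma}\label{lem:link}
Suppose that $S$ has a rational pencil $\mathcal M$ of degree $n$. Then there is an orbit $\Sigma\subset S$ whose blow-up $\sigma\colon Y\to S$ is a del Pezzo surface, and such that either
\begin{itemize}
\item $Y$ is a $G$-conic bundle,
\item or there is a blow-up $\sigma'\colon Y\to S'$ of an orbit $\Sigma'$ on a $G$-del Pezzo surface $S'$ which has a rational pencil of degree $n'<n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m_i$ be the multiplicities of $\mathcal M$ at its base points, including the infinitely near ones. Once these are blown up, a general member $F$ is a smooth rational fibre, so $F^2=0$ and $K\cdot F=-2$. That is,
$$\sum m_i^2=dn^2,\qquad\sum m_i=dn-2.$$
Hence $m=\max m_i$ is greater than $n$. Multiplicities do not increase under blow-up, so $m$ is attained at a point of $S$. Let $\Sigma$ be its orbit, $k=|\Sigma|$, and let $E$ be the exceptional divisor of $\sigma$. The strict transform of $\mathcal M$ has the nef class $M=-n\sigma^*K_S-mE$, and
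\begin{equation}\label{eq:nf}
-nK_Y=M+(m-n)E.
\end{equation}
From $0\le M^2=dn^2-km^2$ we get $K_Y^2=d-k>0$. For an irreducible curve $C\not\subset E$, the numbers $M\cdot C$ and $E\cdot C$ are non-negative, and they are not both zero because $-K_S$ is ample. So $-K_Y\cdot C>0$ by \eqref{eq:nf}. The same inequality holds for the components of $E$, and $-K_Y$ is ample by the Nakai--Moishezon criterion.

If the second contraction given by (F1) is not a conic bundle, call it $\sigma'\colon Y\to S'$. Let $n'$ be the degree of the transform of $\mathcal M$ on $S'$. Pushing \eqref{eq:nf} forward gives $(n-n')(-K_{S'})=(m-n)\sigma'_*E$. Since $\sigma'_*E$ is effective and non-zero, we have $n'<n$.
\end{proof}

Keep this notation, and put $k=|\Sigma|$, $k'=|\Sigma'|$, and $d'=K_{S'}^2$.

\begin{lemma}\label{lem:table}
If $Y$ is a $G$-conic bundle, then $(d,k)$ is $(4,1)$, $(8,2)$, $(9,1)$, or $(9,4)$. Otherwise, $(d,k)$ and $(d',k')$ are either equal or form, in some order, one of the pairs
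$$(5,1)\leftrightarrow(9,5),\quad(6,1)\leftrightarrow(8,3),\quad(8,1)\leftrightarrow(9,2),\quad(5,2)\leftrightarrow(8,5).$$
\end{lemma}
\begin{proof}
The lattice $\pic(Y)^G=\dz\,\sigma^*H\oplus\dz E$ has the quadratic form
\begin{equation}\label{eq:form}
(a\,\sigma^*H+bE)^2=H^2a^2-kb^2,
\end{equation}
of determinant $-kH^2$. Here are the values of $kH^2$.
$$
\begin{array}{c|cccccccc}
K_Y^2=d-k&1&2&3&4&5&6&7&8\\\hline
d=2&2\\
d=3&6&3\\
d=4&12&8&\mathbf 4\\
d=5&20&15&\underline{10}&\underline5\\
d=6&30&24&18&12&\underline6\\
d=8&14&12&\underline{10}&8&\underline6&\mathbf4&\underline2\\
d=9&8&7&6&\underline5&\mathbf4&3&\underline2&\mathbf1
\end{array}
$$
If $Y$ is a $G$-conic bundle, the class of a fibre is a non-trivial zero of \eqref{eq:form}, so $kH^2$ is a square. The squares are in bold. Otherwise, since $K_Y^2$ and the determinant depend only on the $G$-surface $Y$, the pairs $(d,k)$ and $(d',k')$ give equal entries in the same column. The entries repeated within a column are underlined.
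\end{proof}

\section{Short orbits}\label{sec:orbits}

\begin{proposition}\label{prop:orbits}
If $S$ has a rational pencil, in particular if $S$ is not $G$-solid, then it satisfies one of the conditions {\upshape(a), (b), (c)} of Theorem \ref{thm:criterion}.
\end{proposition}
\begin{proof}
We argue by induction on the integer $6n$, where $n$ is the degree of the pencil, for all $G$-del Pezzo surfaces at once. Take $\Sigma$ and $Y$ as in Lemma \ref{lem:link}. Since $Y$ is a del Pezzo surface, no three points of $\Sigma$ are collinear if $d=9$, and no two lie on a line of the quadric if $d=8$. In the following cases, we conclude directly.
\begin{itemize}
\item If $d\ge4$ and $k=1$, or if $(d,k)=(8,2)$, then $\Sigma$ itself gives (a) or (b).
\item If $(d,k)=(9,2)$, the line through $\Sigma$ is invariant, and (a) holds by (F3).
\item If $(d,k)=(8,3)$ or $(9,5)$, there is a unique conic $C\subset S$ through $\Sigma$, and it is smooth. As $G$ has an orbit of odd length on $C$, it preserves a pair of points of $C$ by (F2). For $d=8$ this gives (a) or (b). For $d=9$ it gives an invariant line, hence (a).
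\item If $(d,k)=(9,4)$, the action on $\Sigma$ makes $G$ a transitive subgroup of $\sq$. Either (c) holds, or $G$ is a $2$-group. A $2$-group preserves one of the three singular conics through $\Sigma$ and fixes its singular point, which gives (a).
\end{itemize}

Assume that we are in none of these cases. By Lemma \ref{lem:table}, we have the contraction $\sigma'\colon Y\to S'$, and
$$(d',k')=(d,k)\qquad\text{or}\qquad\{(d,k),(d',k')\}=\{(5,2),(8,5)\}.$$
By induction, $S'$ satisfies (a), (b), or (c). In particular $d'\ge4$, and therefore $d\ge4$. The first case above being excluded, we get $k'\ge2$, and even $k'\ge3$ if $d'=8$.

If $S'$ satisfies (c), then $d=d'=9$, so $S$ does too. If $S'$ satisfies (a), its fixed point lies outside the orbit $\Sigma'$. It lifts to a fixed point of $Y$, whose image in $S$ is fixed.

If $S'$ satisfies (b), its orbit of length $2$ is likewise disjoint from $\Sigma'$, and lifts to an orbit $\{P,Q\}$ on $Y$. When $d=8$, the image of this orbit in $S$ gives (a) or (b). Otherwise $(d,k)=(5,2)$, so $Y$ is a cubic surface in $\mathbb P^3$, and we use the classical chord construction. The line $\ell$ through $P$ and $Q$ is invariant. If it were contained in $Y$, then \eqref{eq:form} would give an integer solution of $5a^2-2b^2=-1$, which is impossible modulo $5$. So $Y$ cuts out an invariant divisor $P+Q+R$ on $\ell$. The point $R$ is fixed, and so is $\sigma(R)$. Thus (a) holds.
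\end{proof}

\section{Del Pezzo surfaces of degree at most $4$}

The next two lemmas will also serve in degrees $5$ and $6$. For $4\le d\le6$, we embed $S$ in $\mathbb P^d$ by $|-K_S|$, so that the $(-1)$-curves are the lines of $S$.

\begin{lemma}\label{lem:lines}
Let $4\le d\le6$. Every orbit of lines has length divisible by $d$, and no fixed point of $G$ lies on a line.
\end{lemma}
\begin{proof}
An invariant sum $D$ of $j\ge1$ distinct lines is equivalent to $-aK_S$ for some integer $a\ge1$, so $j=ad$. Suppose that $D$ consists of the lines through a fixed point. Intersecting $D$ with one of them gives $a=j-2$. Then $a(d-1)=2$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $4\le d\le6$, and suppose that $G$ fixes a point $P$. If $d=4$, or if $G$ is cyclic or dihedral, then $S$ is not $G$-solid.
\end{lemma}
\begin{proof}
The hyperplanes containing the tangent plane at $P$ cut out an invariant linear system of dimension $d-3$. Each member $D$ is singular at $P$ and has arithmetic genus $1$. If $D$ is integral, it is therefore rational. If not, each component $C$ satisfies $p_a(C)=h^0(K_S+C)=h^0(C-D)=0$, and is rational too. Hence Lemma \ref{lem:pencil} applies.
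\end{proof}

Proposition \ref{prop:orbits} and these two lemmas give the following.

\begin{theorem}
If $d\le3$, then $S$ is $G$-solid. If $d=4$, then $S$ is not $G$-solid if and only if $G$ fixes a point, and any such point lies outside the $(-1)$-curves.
\end{theorem}

\section{Del Pezzo surfaces of degree $5$}

Here $S$ is the moduli space $\overline M_{0,5}$ of stable rational curves with five marked points, and $\aut(S)\cong\scinq$ permutes the markings.

\begin{theorem}
For $d=5$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $S$ is not $G$-solid.
\item $G$ fixes a point.
\item $G$ is isomorphic to $\dz_5$ or $\dih_5$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:orbits} and Lemma \ref{lem:tangent}, it suffices to show that (ii) and (iii) are equivalent. By Lemma \ref{lem:lines}, the order of $G$ is divisible by $5$. So $G$ is conjugate to one of the transitive subgroups $\dz_5$, $\dih_5$, $\dz_5\rtimes\dz_4$, $\ac$, $\scinq$ of $\scinq$. The last three are non-abelian and have no irreducible representation of dimension $2$, so they fix no point by (F3). The first two fix the point of $\overline M_{0,5}$ given by the fifth roots of unity, since the maps $z\mapsto\mu z^{\pm1}$ with $\mu^5=1$ permute these roots as $\dih_5$.
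\end{proof}

\section{Del Pezzo surfaces of degree $8$}\label{sec:8}

Let $S=\pl\times\pl$. The action of $G$ extends to the space $\mathbb P^3$ in which $S$ is a quadric.

\begin{proposition}\label{prop:quadric}
The surface $S$ is $G$-solid if and only if $G$ has no orbit of length at most $2$.
\end{proposition}
\begin{proof}
If there is no such orbit, we apply Proposition \ref{prop:orbits}. Conversely, an orbit of length $2$ spans an invariant line of $\mathbb P^3$, and the tangent plane at a fixed point contains an invariant line by (F3). The planes through an invariant line cut out an invariant pencil of conics, and Lemma \ref{lem:pencil} applies.
\end{proof}

\subsection{Toric subgroups}

The group $N(\dt)$ is the stabilizer of the square formed by the four lines $x=0,\infty$ and $y=0,\infty$. As in \cite{Pin}, we call $G$ \textit{toric} if it is conjugate to a subgroup of $N(\dt)$.

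\begin{lemma}\label{lem:toric}
Let $G\subset N(\dt)$.
\begin{enumerate}[\upshape(i)]
\item If $S$ is $G$-solid, then $G$ contains $r$ after conjugation by an element of $\dt$.
\item If $r\in G$, then $S$ is $G$-solid if and only if $G\not\subset G_{16}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Proposition \ref{prop:quadric} throughout.

(i) Since $\rho^G(S)=1$, some elements of $G$ swap the rulings, and these elements generate $G$. Each acts on the square as a quarter turn or as a reflection in a diagonal. If only reflections occurred, $G$ would preserve a pair of opposite vertices. So $G$ contains a quarter turn, and after inverting it if necessary, we can write it as $(a/y,bx)$. It fixes the point $(x_0,bx_0)$, where $x_0^2=a/b$. Moving this point to $(1,1)$ by an element of $\dt$ makes $a=b=1$.

(ii) The group $G_{16}$ preserves each of the pairs
$$\Delta_+=\{(1,1),(-1,-1)\},\qquad\Delta_-=\{(1,-1),(-1,1)\},$$
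so $S$ is not $G$-solid if $G\subset G_{16}$. Conversely, let $\Delta$ be an orbit of length at most $2$. Its points are fixed by $r^2=(1/x,1/y)$, so they lie in $\Delta_+\cup\Delta_-$. As $r$ swaps the two points of $\Delta_-$, we have $\Delta\subset\Delta_\varepsilon$ for one sign $\varepsilon$. Take $P\in\Delta$, and write any $g\in G$ as $uw$, with $u\in\dt$ and $w\in\langle r,s\rangle$. Then $u$ sends $w(P)\in\Delta_\varepsilon$ to $g(P)\in\Delta_\varepsilon$. Hence $u\in\langle t\rangle$, and $g\in G_{16}$.
\end{proof}

\begin{remark}\label{rem:torus}
Assertion (ii) fails without the hypothesis $G\subset N(\dt)$. Let $C\subset\pgl_2(\dc)$ be the cyclic group of order $4$ fixing $1$ and $-1$. Its involution is $x\mapsto1/x$, so the group $G=(C\times C)\rtimes\langle s\rangle$ contains $r$. Having order $32$, it lies in no conjugate of $G_{16}$. But it fixes $(1,1)$, so $S$ is not $G$-solid.
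\end{remark}

\subsection{Non-toric subgroups}

\begin{lemma}\label{lem:nontoric}
If $G$ is not toric, it contains a copy of $\aq$. If $G$ contains a copy of $\aq$, then $S$ is $G$-solid.
\end{lemma}
\begin{proof}
Let $G^0\subset G$ be the subgroup of index $2$ preserving each ruling, and let $B_1,B_2\subset\pgl_2(\dc)$ be its two projections. They are isomorphic, because $G$ swaps the rulings. If $B_1$ preserves a pair of points, then $G^0$ preserves a pair of lines in one ruling. Their images under $G$ form an invariant square, so $G$ is toric.

By (F2), we may thus assume that $B_1$ is $\aq$, $\sq$, or $\ac$. The kernel of $G^0\to B_2$ is $K\times\{1\}$, with $K$ normal in $B_1$. If $K$ is trivial, then $G^0\cong B_2$ contains $\aq$. Otherwise, choose a subgroup $V\rtimes\langle c\rangle\cong\aq$ of $B_1$, where $V\cong\dz_2^2$. Every non-trivial normal subgroup of $B_1$ contains $V$, so $V\times\{1\}\subset G^0$. Let $g\in G^0$ be a lift of $c$. The exponent of $B_2$ divides $60$, so $g^{20}$ has order $3$ and lifts $c^{-1}$. Together with $V\times\{1\}$, it generates a copy of $\aq$.

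Finally, $\aq$ has no subgroup of index $2$ and no faithful representation of dimension $2$. By (F3), it has no orbit of length at most $2$ on $S$, and the second assertion follows from Proposition \ref{prop:quadric}.
\end{proof}

Lemmas \ref{lem:toric} and \ref{lem:nontoric} give the following.

\begin{theorem}
The surface $\pl\times\pl$ is $G$-solid if and only if $G$ contains a copy of $\aq$ or, up to conjugation, $G_4\subset G\subset N(\dt)$ and $G\not\subset G_{16}$.
\end{theorem}

\section{Del Pezzo surfaces of degree $6$}

Here $S$ is the blow-up of $\pp$ in the three coordinate points, and its six lines form a hexagon. This defines a homomorphism $w\colon\aut(S)\to\dih_6$. Its kernel is the diagonal torus, which acts freely outside the hexagon.

\begin{theorem}
For $d=6$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $S$ is not $G$-solid.
\item $G$ fixes a point.
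\item $G$ is isomorphic to $\dz_6$, $\st$, or $\dih_6$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:orbits} and Lemma \ref{lem:tangent}, it again suffices to compare (ii) and (iii). By Lemma \ref{lem:lines}, the order of $w(G)$ is divisible by $6$, so $w(G)$ is $\dz_6$, $\st$, or $\dih_6$. By the same lemma, a fixed point lies outside the hexagon. If there is one, then $w$ is injective on $G$, and (iii) holds.

Conversely, each group in (iii) has a normal subgroup $\langle g\rangle$ of order $3$ whose quotient is a $2$-group. As $3$ divides $|w(G)|$, the element $w(g)$ is a rotation of order $3$, and $g$ fixes no point of the hexagon. On $\pp$, it is given by a monomial matrix permuting the coordinates cyclically. Such a matrix has three distinct eigenvalues, and its eigenvectors have no zero coordinate. So $g$ has exactly three fixed points on $S$, and the $2$-group $G/\langle g\rangle$ fixes one of them.
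\end{proof}

\section{The projective plane}

\begin{theorem}
The plane is not $G$-solid if and only if $G$ fixes a point or is isomorphic to $\aq$ or $\sq$.
\end{theorem}
\begin{proof}
The condition is necessary by Proposition \ref{prop:orbits}. If $G$ fixes a point, we apply Lemma \ref{lem:pencil} to the pencil of lines through it.

Let $G$ be $\aq$ or $\sq$, and let $V\cong\dz_2^2$ be its normal subgroup of order $4$. The kernel of $\mathrm{SL}_3(\dc)\to\pgl_3(\dc)$ has order $3$, so $V$ lifts isomorphically to $\mathrm{SL}_3(\dc)$. In suitable coordinates, $V$ is therefore the group of sign changes. Its fixed points are the three coordinate points, and $G$ permutes them. Hence $G$ preserves the net of conics spanned by $x^2$, $y^2$, and $z^2$. It acts on this net through $G/V$, which is $\dz_3$ or $\st$, and Lemma \ref{lem:pencil} applies.
\end{proof}

This completes the proofs of Theorem \ref{thm:criterion} and of the Main Theorem.

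\begin{thebibliography}{99}

\bibitem{BFSZ} F. Bernasconi, A. Fanelli, J. Schneider, and S. Zimmermann, \textit{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, arXiv:2404.03281.

\bibitem{Che1} I. Cheltsov, \textit{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. 18 (2008).

\bibitem{Che2} I. Cheltsov, \textit{Two local inequalities}, Izv. Math. 78 (2014).

\bibitem{CTZ} I. Cheltsov, Yu. Tschinkel, and Zh. Zhang, \textit{Birational geometry of actions on del Pezzo surfaces}, arXiv:2604.20425.

\bibitem{Cor} A. Corti, \textit{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4 (1995).

\bibitem{Dol} I. Dolgachev, \textit{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{DD} I. Dolgachev and A. Duncan, \textit{Fixed points of a finite subgroup of the plane Cremona group}, Algebr. Geom. 3 (2016).

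\bibitem{DI} I. Dolgachev and V. Iskovskikh, \textit{Finite subgroups of the plane Cremona group}, in Algebra, arithmetic, and geometry, Vol. I, Progr. Math. 269, Birkh\"auser, 2009.

\bibitem{Isk} V. Iskovskikh, \textit{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LS} S. Lamy and J. Schneider, \textit{Generating the plane Cremona groups by involutions}, arXiv:2110.02851.

\bibitem{Man} Yu. Manin, \textit{Rational surfaces over perfect fields}, Publ. Math. IH\'ES 30 (1966).

\bibitem{Pin} A. Pinardin, \textit{$G$-solid rational surfaces}, arXiv:2309.13757.

\bibitem{Sak} D. Sakovics, \textit{$G$-birational rigidity of the projective plane}, Eur. J. Math. 5 (2019).

\bibitem{Seg} B. Segre, \textit{A note on arithmetical properties of cubic surfaces}, J. London Math. Soc. 18 (1943).

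\bibitem{Wol} J. Wolter, \textit{Equivariant birational geometry of quintic del Pezzo surface}, Eur. J. Math. 4 (2018).

\bibitem{Yas} E. Yasinsky, \textit{On $G$-birational rigidity of del Pezzo surfaces}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 10.

\end{thebibliography}
\end{document}
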